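\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\odil}{odil}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\oriented}[1]{\overrightarrow{#1}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\title{Sparse Oriented Spanners with Optimal Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph on a point set $P$ is an \emph{oriented $t$-spanner} if any two points lie on an oriented closed walk that is at most $t$ times as long as the smallest triangle of $P$ through them. For Euclidean point sets, the best known constructions achieve $t=3/2$ with $\binom n2$ edges and $t=3/2+\varepsilon$ with $\bigo(n)$ edges, both in $\bigo(n^3\log n)$ time. In $\bigo(n\log n)$ time, only $t=2+\varepsilon$ was known. A four-point example gives the lower bound $2\sqrt3-2\approx1.464$.

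We show that this lower bound is tight, and that it can be attained by a sparse graph. For $n$ points in $\mathbb R^d$, with $d$ constant, we compute an oriented $(2\sqrt3-2)$-spanner with $\bigo(n)$ edges in $\bigo(n\log n)$ time and $\bigo(n)$ space. There is no additive $\varepsilon$. In unbounded dimension, the same dilation is attained by an orientation of the complete graph.

For metric spaces of constant doubling dimension, a simpler version of the algorithm attains the optimal dilation $3/2$ with $\bigo(n)$ edges in $\bigo(n\log n)$ expected time.
\end{abstract}

\section{Introduction}

Oriented spanners, introduced by Buchin et al.~\cite{ESA23}, model networks in which every link is one-way. The quality of such a network on a point set $P$ is its \emph{oriented dilation}: for each pair of points, divide the length of the shortest round trip through them by the perimeter of the smallest triangle of $P$ containing them, and take the worst pair.

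Unlike for undirected spanners, the dilation cannot be brought close to $1$, however many edges are used. An equilateral triangle together with its centre forces dilation $2\sqrt3-2$~\cite{ESA23}, and a non-Euclidean metric on four points forces $3/2$~\cite{BKRS24}.

The first upper bound was a tournament, i.e.\ an orientation of the complete graph, with dilation $2$~\cite{ESA23}. Buchin, Kalb, Maheshwari, Odak, Rehs, Smid and Wong~\cite{SoCG25} gave the first sparse construction, an oriented $(2+\varepsilon)$-spanner in $\mathbb R^d$ with $\bigo(n)$ edges, computed in $\bigo(n\log n)$ time. Bhore et al.~\cite{ESA26} lowered the dilation to $5/3+\varepsilon$ at the price of cubic time. Very recently, Bhore et al.~\cite{BhoreFull} and, independently, Filtser and Spector~\cite{FS26} proved that every metric space has a tournament with dilation $3/2$. Sparsifying it gives a $(3/2+\varepsilon)$-spanner with $\bigo(n)$ edges in doubling spaces, in $\bigo(n^3\log n)$ time~\cite{BhoreFull}. These are also the best known bounds in Euclidean space, where the gap between $2\sqrt3-2$ and $3/2$ remained open even for tournaments in the plane.

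In this paper, we close the gap. For $n$ points in $\mathbb R^d$, we construct an oriented $(2\sqrt3-2)$-spanner with $\bigo(n)$ edges in $\bigo(n\log n)$ time (Theorem~\ref{thm:main}). No smaller dilation can be guaranteed for any $d\ge2$ and $n\ge4$. The dilation bound itself holds in every dimension (Corollary~\ref{cor:tournament}). For doubling spaces, we remove the $\varepsilon$ from the bound $3/2+\varepsilon$ and reduce the time to $\bigo(n\log n)$ in expectation (Theorem~\ref{thm:doubling}).

We build on two earlier ideas. From~\cite{BhoreFull,FS26} we take the greedy rule of orienting cycles by increasing length, together with its analysis (Lemma~\ref{lem:greedy}(ii) below). From~\cite{SoCG25} we take the selection of two points from each side of a well-separated pair, and the induction that extends a bound from the selected pairs to all pairs (Lemma~\ref{lem:extend}).

The greedy analysis exceeds $2\sqrt3-2$ only for a pair whose smallest triangle is \emph{flat}, meaning that its two other sides are almost equally long and meet at an angle above $120^\circ$. The new part of our algorithm deals with these triangles. Two flat triangles that share their obtuse vertex and a short side can serve each other, however their other edges are oriented. After pairing up as many as possible, the remaining flat triangles form chains, which can be directed consistently in advance. We enforce these directions only during a short phase of the greedy process. Finally, Ptolemy's inequality shows that reserving the long side of a flat triangle harms no other pair.

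\section{Preliminaries}

Let $P$ be a set of $n\ge3$ points in a metric space. We write $e=xy$ for a pair of distinct points and $|e|=|xy|$ for their distance. The triangle on $x,y,z$ is $\Delta_{xyz}$, and $|T|$ is the perimeter of a triangle $T$. When one side $e$ of a triangle is distinguished, the other two sides are its \emph{legs} and their common vertex is its \emph{apex}. The longer leg has length at least $|T|/4$.

Let $\Delta(e)$ be the smallest perimeter of a triangle of $P$ with side $e$. A triangle attaining it is a \emph{minimum triangle} of $e$. Let $\nu(e)$ be the smallest distance from an endpoint of $e$ to a point of $P$ that is not an endpoint of $e$. Such a closest point forms the \emph{near triangle} of $e$. By the triangle inequality,
\begin{equation}\label{eq:basic}
2|e|\le\Delta(e)\le2|e|+2\nu(e).
\end{equation}

An \emph{oriented graph} has at most one directed edge between any two points. We denote by $C_{\oriented G}(p,q)$ a shortest oriented closed walk through $p$ and $q$ in $\oriented G$. Its length, which is $\infty$ if no such walk exists, satisfies the triangle inequality as a function of $p$ and $q$.

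\begin{definition}[oriented dilation~\cite{ESA23}]
The \emph{oriented dilation} of an oriented graph $\oriented G$ on $P$ is $\odil(\oriented G)=\max_{p\ne q}|C_{\oriented G}(p,q)|/\Delta(pq)$. If it is at most $t'$, then $\oriented G$ is an \emph{oriented $t'$-spanner}.
\end{definition}

Throughout, we fix
\[
t=2\sqrt3-2\approx1.464,\qquad \tau=t-1\approx0.464,\qquad \kappa=2+\sqrt3\approx3.732 .
\]
These constants satisfy
\[
1-\frac2\kappa=\tau,\qquad \tau\kappa=\sqrt3,\qquad \frac t\tau=2+\frac2{\sqrt3}<\kappa<\frac2\tau<3t .
\]
Running times refer to the real RAM, with constant-time distance evaluations.

\subsection{Well-Separated Pair Decomposition}\label{sec:wspd}

Fix $\eta=1/60$. A \emph{well-separated pair decomposition} (WSPD) of $P$ is a family of pairs $\{A,B\}$ of disjoint non-empty subsets of $P$ with two properties. The diameters of $A$ and $B$ are at most $\eta|ab|$ for all $a\in A$ and $b\in B$. Any two distinct points of $P$ lie on opposite sides of some pair.

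\begin{lemma}[Callahan and Kosaraju~\cite{CK95}; Har-Peled and Mendel~\cite{HM06}]\label{lem:tools}
In $\mathbb R^d$, with $d$ constant, a WSPD with $\bigo(n)$ pairs and the three nearest neighbours of every point can be computed in $\bigo(n\log n)$ time and $\bigo(n)$ space. In a metric space of constant doubling dimension, a WSPD with $\bigo(n)$ pairs can be computed in $\bigo(n\log n)$ expected time.
\end{lemma}

For each $\{A,B\}$, we pick $\min\{|A|,2\}$ points of $A$ and $\min\{|B|,2\}$ points of $B$. If $a\in A$ and $b\in B$ are picked, then $ab$ is a \emph{picked pair}, and $a$ and $b$ are \emph{partners}. There are $\bigo(n)$ picked pairs. The next lemma follows the argument of~\cite{SoCG25}. Its second hypothesis is what allows us to avoid any loss in the dilation.

\begin{lemma}\label{lem:extend}
Let $t\le t'\le3/2$. Suppose that $|C_{\oriented G}(a,b)|\le t'\Delta(ab)$ for every picked pair $ab$, and that $|C_{\oriented G}(a,b)|\le2.1|ab|$ for every picked pair with $\nu(ab)\le\eta|ab|$. Then $\oriented G$ is an oriented $t'$-spanner.
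\end{lemma}

\begin{proof}
We bound $|C_{\oriented G}(p,q)|$ by induction on the rank of $|pq|$. Let $p\in A$ and $q\in B$, and assume that $pq$ is not a picked pair. Let $a=p$ if $p$ is picked from $A$, and let $a$ be any picked point of $A$ otherwise. Define $b\in B$ in the same way. One of $A,B$ has at least three points, so $\nu(ab)\le\eta|ab|$. If $a\ne p$, then $|A|\ge3$, so $\Delta(pa)\le3\eta|pq|$, and induction applies to $pa$. The same holds for $bq$. Hence,
\[
|C_{\oriented G}(p,q)|\le6t'\eta|pq|+2.1(1+2\eta)|pq|\le2.32|pq|\le t'\Delta(pq).\qedhere
\]
\end{proof}

\section{Sparse Oriented Spanner with Optimal Dilation}

For a point set in $\mathbb R^d$, the algorithm has four steps:
\begin{enumerate}
\item Compute the picked pairs of a WSPD.
\item For each pair with no other point close to its endpoints, find a minimum triangle or an adequate substitute (Section~\ref{sec:guides}).
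\item Group the flat triangles among these, and assign preferred directions (Section~\ref{sec:hard}).
\item Orient the edges of $\bigo(n)$ triangles by a constrained greedy process (Section~\ref{sec:greedy}).
\end{enumerate}

The following notions depend on a parameter $0\le\varepsilon\le1/20$, which does not affect the dilation. We take $\varepsilon=1/20$ for sparse spanners and $\varepsilon=0$ for tournaments.

\begin{definition}
A pair $e=xy$ is \emph{crowded} if $\nu(e)\le\varepsilon|e|$, and \emph{lonely} otherwise. A triangle $T=\Delta_{xyz}$ is \emph{loose} for $e$ if some $z'\in P\setminus\{x,y,z\}$ satisfies $|zz'|\le\varepsilon|T|/4$. A \emph{guide} for a lonely pair $e$ is a triangle $T(e)$ with side $e$ that is either a minimum triangle of $e$, or is loose for $e$ and has perimeter at most $(1+\varepsilon)\Delta(e)$.
\end{definition}

Steps 3 and 4 give the following lemma, which is the core of the paper.

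\begin{lemma}\label{lem:orient}
Let $P$ lie in a Euclidean space of any dimension. Suppose that we are given the three nearest neighbours of every point, a guide for every lonely pair, and a set $\mathcal D_0$ of $m$ pairs that includes all lonely pairs. In $\bigo(m\log m)$ time and $\bigo(m)$ space, we can compute an oriented graph with $\bigo(m)$ edges in which every $e\in\mathcal D_0$ is an edge of an oriented closed walk of length at most $t\Delta(e)$. If $e$ is crowded, the length is also at most $2|e|+2\nu(e)$.
\end{lemma}

We first derive the main results from it.

\begin{theorem}\label{thm:main}
For a set of $n\ge3$ points in $\mathbb R^d$, where $d$ is a constant, an oriented $(2\sqrt3-2)$-spanner with $\bigo(n)$ edges can be computed in $\bigo(n\log n)$ time and $\bigo(n)$ space. For every $d\ge2$ and $n\ge4$, some set of $n$ points in $\mathbb R^d$ has no oriented graph of smaller dilation.
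\end{theorem}

\begin{proof}
Let $\varepsilon=1/20$, and let $\mathcal D_0$ be the set of picked pairs. If $a\in A$, $b\in B$ and $|A|+|B|\ge3$, then $\nu(ab)\le\eta|ab|$, so $ab$ is crowded. Thus, every lonely pair $ab$ appears in the WSPD as $\{\{a\},\{b\}\}$ and belongs to $\mathcal D_0$. Lemma~\ref{lem:tools} and Lemma~\ref{lem:guides} below provide the input for Lemma~\ref{lem:orient}. The resulting graph satisfies both hypotheses of Lemma~\ref{lem:extend} with $t'=t$.

For completeness, we recall the lower bound of~\cite{ESA23}. Take an equilateral triangle of side length $\sqrt3$ and its centre, and place the other $n-4$ points at distance more than $3$ from these four. All six pairs among the four points have $\Delta(e)=2+\sqrt3$. An oriented closed walk that visits one of the four points and is shorter than $2+2\sqrt3$ stays within them, and must be a triangle. Four points span at most two oriented triangles, which cover at most five pairs. So some pair has dilation at least $(2+2\sqrt3)/(2+\sqrt3)=t$.
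\end{proof}

\begin{corollary}\label{cor:tournament}
Every set of $n\ge3$ points in a Euclidean space, of any dimension, has a tournament with oriented dilation at most $2\sqrt3-2$. Given the distances, it can be computed in $\bigo(n^3)$ time.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:orient} with $\varepsilon=0$ and all pairs in $\mathcal D_0$, using minimum triangles as guides.
\end{proof}

\subsection{The Minimum-Perimeter Triangle}\label{sec:guides}

In this subsection, $\varepsilon=1/20$. An approximate minimum triangle, as computed in~\cite{SoCG25}, would cost an additive error in the dilation. We show that the WSPD misses the exact minimum triangle only when its apex lies in a tight cluster. In that case, a loose triangle can take its place.

\begin{lemma}\label{lem:partner}
Let $x,y,z\in P$ be distinct points with $\nu(xy)>\eta|xz|$. Then $x$ has a partner $b\ne y$ with $|bz|\le\eta|xz|$.
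\end{lemma}

\begin{proof}
Let $x\in A$ and $z\in B$. If $|A|\ge3$, then $\nu(xy)\le\eta|xz|$. So $|A|\le2$, and $x$ is picked. If $z$ is picked, take $b=z$. Otherwise, $B$ has two picked points, and one of them differs from $y$.
\end{proof}

For each lonely pair $e=xy$, fix an endpoint $x$. The \emph{candidates} of $e$ are the triangles $\Delta_{xyb}$, where $b\ne y$ is a partner of $x$.

\begin{lemma}\label{lem:candidates}
In a metric space of constant doubling dimension, the lonely pairs have $\bigo(n)$ candidates in total. If $e=xy$ is lonely and $z$ is the apex of a minimum triangle of $e$, then some candidate $\Delta_{xyb}$ satisfies $|bz|\le\eta\Delta(e)/2$, and hence $|\Delta_{xyb}|\le(1+\eta)\Delta(e)$.
\end{lemma}

\begin{proof}
Let $x'$ be a nearest neighbour of a point $x$, and let $\delta=|xx'|$. If $xy$ is lonely and $y\ne x'$, then $\varepsilon\delta\le\varepsilon|xy|<\nu(xy)\le\delta$. So all such points $y$ lie within distance $\delta/\varepsilon$ of $x$, and they are more than $\varepsilon\delta$ apart. By packing, $x$ belongs to $\bigo(1)$ lonely pairs. The numbers of partners sum to $\bigo(n)$, which proves the first claim.

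For the second claim, \eqref{eq:basic} gives $|xz|\le\Delta(e)/2\le|e|+\nu(e)<21\nu(e)$. Thus, Lemma~\ref{lem:partner} applies.
\end{proof}

\begin{lemma}\label{lem:guides}
For $P\subset\mathbb R^d$, given the picked pairs and the three nearest neighbours of every point, guides for all lonely pairs can be computed in $\bigo(n)$ time.
\end{lemma}

\begin{proof}
The nearest neighbours determine $\nu(e)$, and whether a triangle is loose, in constant time. Let $\mu\le(1+\eta)\Delta(e)$ be the smallest perimeter of a candidate of $e$. If some loose candidate has perimeter at most $(1+\eta)\mu$, we return it. It is a guide because $(1+\eta)^2\le1+\varepsilon$.

Otherwise, we return a candidate of perimeter $\mu$. Take $b$ and $z$ from Lemma~\ref{lem:candidates}. If $b\ne z$, then $\Delta_{xyb}$ is loose, as $\eta/2\le\varepsilon/4$, and its perimeter is at most $(1+\eta)\mu$. This has been excluded. So $b=z$ and $\mu=\Delta(e)$.
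\end{proof}

\subsection{Flat Triangles}\label{sec:hard}

A triangle $T$ is \emph{flat over} its side $e$ if both legs are shorter than $|T|/\kappa$. Euclidean geometry enters the proof of Lemma~\ref{lem:orient} only through Lemmas~\ref{lem:twins} and~\ref{lem:ptolemy}.

\begin{lemma}\label{lem:flat}
Let $T$ be flat over a side of length $w$, with legs of lengths $a$ and $c$. Then
\begin{enumerate}
\item[(i)] $\tau|T|/2<a,c<|T|/\kappa<w/\sqrt3$, and so $\max\{a,c\}<\frac2{\sqrt3}\min\{a,c\}$;
\item[(ii)] $t|T|<(2+\frac2{\sqrt3})w<\kappa w$;
\item[(iii)] both $w-a$ and $w-c$ exceed $(\sqrt3-1)\max\{a,c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a\ge|T|/2-c>\tau|T|/2$, and likewise for $c$. Also, $w=|T|-a-c>\tau|T|$. This gives (i) and (ii). For (iii), note that $w-a=|T|-2a-c>(\kappa-3)\max\{a,c\}$.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $p,q,r,s$ be distinct points of a Euclidean space. If $\Delta_{prq}$ is flat over $pq$ and $\Delta_{srq}$ is flat over $sq$, then $|\Delta_{prs}|\le\kappa\min\{|pr|,|sr|\}$.
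\end{lemma}

\begin{proof}
Let $a=|pr|$, $b=|sr|$ and $c=|qr|$, with $a\le b$. Let $u_p,u_q,u_s$ be the unit vectors from $r$ towards $p,q,s$. With $M=\max\{a,c\}$ and $M'=\min\{a,c\}$, flatness gives $|pq|>(1+\sqrt3)M-M'$. By the law of cosines,
\[
2\langle u_p,u_q\rangle=\frac{M^2+M'^2-|pq|^2}{MM'}<-1-(3+2\sqrt3)\frac{M-M'}{M'}\le-1-(3+2\sqrt3)\frac{|a-c|}b .
\]
In the same way, $2\langle u_s,u_q\rangle<-1-(3+2\sqrt3)|b-c|/b$. Expanding $\|u_p+u_q+u_s\|^2\ge0$ now yields
\[
-2\langle u_p,u_s\rangle\le1-(3+2\sqrt3)\frac{b-a}b .
\]
Therefore,
\[
|ps|^2\le a^2+b^2+ab-(3+2\sqrt3)\,a(b-a)=\bigl(\sqrt3\,a-(b-a)\bigr)^2 .
\]
Applying Lemma~\ref{lem:flat}(i) twice gives $b<4a/3$, so the term being squared is positive. Hence, $a+b+|ps|\le(2+\sqrt3)a$.
\end{proof}

The next lemma concerns a pair $px$ whose minimum triangle has the long side $pq$ of a flat triangle as a leg. Informally, either a detour around $pq$ is affordable for $px$, or $px$ can use the apex of the flat triangle in place of $q$.

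\begin{lemma}\label{lem:ptolemy}
Let $p,q,r,x\in P$ be distinct points of a Euclidean space. Suppose that $\Delta_{prq}$ is flat over $pq$ and that $\Delta_{pqx}$ is a minimum triangle of $px$. Then $t\Delta(px)<\kappa|px|$, and one of the following holds:
\begin{enumerate}
\item[(a)] $t|\Delta_{prq}|-2|pq|\le\tau\Delta(px)$;
\item[(b)] $\Delta(rx)<\Delta(px)$ and $|\Delta_{prx}|+t\Delta(rx)-2|rx|\le t\Delta(px)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=|pq|$, $a=|pr|$, $c=|qr|$, $h=|qx|$, $\ell=|px|$ and $\rho=|rx|$. Then $\Delta(px)=\ell+w+h$. Minimality and Ptolemy's inequality give, respectively,
\[
\rho\ge w-a+h\qquad\text{and}\qquad c\ell\ge w\rho-ah .
\]
Together, they imply $c\ell\ge(w-a)(w+h)$. So $\ell\ge(\sqrt3-1)(w+h)$ by Lemma~\ref{lem:flat}(iii). It follows that $\Delta(px)\ge\sqrt3(w+h)$ and $t\Delta(px)\le2\sqrt3\,\ell<\kappa\ell$.

\case{Case 1:} $h\ge w/2$.
Then $\tau\Delta(px)\ge\frac32\sqrt3\,\tau w>\frac2{\sqrt3}w$, and (a) follows from Lemma~\ref{lem:flat}(ii).

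\case{Case 2:} $h<w/2$.
Then $h<(a+c)/2<2c$ by Lemma~\ref{lem:flat}(i). By Lemma~\ref{lem:flat}(iii), we have $w-c>(\sqrt3-1)a$ and $\rho>(\sqrt3-1)c+h$. Thus,
\[
c(\ell-\rho)\ge(w-c)\rho-ah>a\bigl((\sqrt3-1)\rho-h\bigr)>a(2-\sqrt3)(2c-h)>0 .
\]
So $\rho<\ell$, and $\Delta(rx)\le\rho+c+h<\Delta(px)$. Moreover, $t(w-c)>2(\sqrt3-1)^2a>a$. We conclude that
\[
|\Delta_{prx}|+t\Delta(rx)-2\rho\le\ell+\tau\rho+a+tc+th\le t(\ell+w+h).\qedhere
\]
\end{proof}

We now describe Step 3, in the setting of Lemma~\ref{lem:orient}.

\begin{definition}
A lonely pair $e$ is \emph{hard} if $T(e)$ is flat over $e$, $T(e)$ is not loose for $e$, and $\nu(e)>2\varepsilon|e|$. Its legs and its apex are those of $T(e)$.
\end{definition}

The guide of a hard pair is a minimum triangle. Call two hard pairs \emph{adjacent} if they have the same apex and a common leg. We choose a maximal family of disjoint couples of adjacent hard pairs, and call the two members of a couple \emph{twins}. Every other hard pair is a \emph{single}. A \emph{group} is a couple of twins or a single. The legs of singles are called \emph{guarded}.

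For each single, join its two legs at its apex. By maximality, no two singles are adjacent, so each end of a guarded edge is joined to at most one other edge. The guarded edges therefore decompose into open and closed trails. Traversing each trail gives every guarded edge a \emph{preferred direction}, such that
\begin{equation}\label{eq:preferred}
\text{for every single, one leg prefers to enter the apex and the other prefers to leave it.}
\end{equation}

\subsection{The Greedy Orientation}\label{sec:greedy}

It remains to describe Step 4 and to prove Lemma~\ref{lem:orient}. We extend $\mathcal D_0$ to a set $\mathcal D$ of \emph{demands} by adding
\begin{itemize}
\item the legs of all guides,
\item the pair $ps$ for all twins $pq,sq$, and
\item the pair $rx$ whenever the guide $\Delta_{pqx}$ of a lonely pair $px$ has a hard leg $pq$ with apex $r\ne x$.
\end{itemize}
The list $L$ consists of all guides, the near triangles of all crowded demands, and the triangles $\Delta_{prx}$ arising in the third item. Both $\mathcal D$ and $L$ have size $\bigo(m)$. Every demand is a side of a triangle in $L$.

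The algorithm orients sides of triangles in $L$ while a time $\theta$ increases from $0$. An orientation is never changed. When an edge $f$ is oriented, it receives a \emph{label} $\lambda(f)$, and we maintain the invariant that \emph{$f$ lies on an oriented closed walk of length at most $\lambda(f)$}. The \emph{excess} of $f$ is $X(f)=\lambda(f)-2|f|\ge0$. Thus, there is a walk from the head of $f$ to its tail of length at most $|f|+X(f)$.

A non-hard edge $f$ is \emph{restricted} at time $\theta$ if it is guarded and $\kappa|f|<\theta<3t|f|$. At all other times, it is \emph{free}.

A \emph{move} consists of a triangle $T\in L$ and one of its two cyclic directions. A side of $T$ is \emph{open} if it is unoriented. Otherwise, it is \emph{forward} or \emph{backward}, according to whether it agrees with the cyclic direction. The \emph{cost} of the move is $|T|$ plus the excesses of the backward sides. The move is \emph{available} at time $\theta$ if some side is open, the cost is at most $\theta$, and the following rules hold.
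\begin{enumerate}
\item[(R1)] Every open restricted side is traversed in its preferred direction.
\item[(R2)] If an open side $e$ is hard, then $T=T(e)$ and no side is backward.
\end{enumerate}
Performing the move orients the open sides in the cyclic direction and labels them with the cost. This preserves the invariant, because each backward side can be replaced by its return walk.

The \emph{deadline} of a group is the minimum of $t\Delta(e)$ over its pairs $e$. To \emph{settle} a group means to orient and label those of its pairs that are still unoriented, so that $\lambda(e)\le t\Delta(e)$ for each of its pairs $e$. The proof of Lemma~\ref{lem:settle} gives a constant-time procedure for this. Formally, a group is skipped if that procedure does not apply at its deadline, but we will see that this never happens.

\begin{algorithm}[ht]
\caption{Constrained Greedy Orientation}\label{alg:greedy}
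\begin{algorithmic}
\REQUIRE list $L$, groups, preferred directions
\ENSURE oriented graph in which every demand $e$ is an edge with $\lambda(e)\le t\Delta(e)$
\FOR{each time $\theta$, in increasing order, at which a deadline occurs or a move is available}
\STATE settle every group with deadline $\theta$
\WHILE{some move is available at time $\theta$}
\STATE perform it
\ENDWHILE
\ENDFOR
\RETURN the oriented edges
\end{algorithmic}
\end{algorithm}

``By time $\theta$'' includes all operations at time $\theta$. Non-hard edges are oriented only by moves. So a non-hard edge that is oriented by time $\theta$ has label at most $\theta$.

\begin{lemma}\label{lem:greedy}
Let $T\in L$ have sides $e,f,g$, where $e$ is not hard.
\begin{enumerate}
\item[(i)] Suppose that $e$ is free at time $\theta$, that $g$ is oriented by time $\theta$ with $|T|+X(g)\le\theta$, and that $f$ is non-hard or oriented by time $\theta$. Then $e$ is oriented by time $\theta$.
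\item[(ii)] Suppose that no side of $T$ is hard, and that $e$ and $g$ are free at time $|T|$. Then $e$ or $g$ is oriented by time $|T|$. If $e$ is also free at time $2|e|+2|f|$, then $e$ is oriented by that time.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cyclic direction in which $f$ is forward, or is open and obeys (R1). In (i), this move would be available if $e$ were still open after time $\theta$. In (ii), it would be available if $e$ and $g$ were both still open after time $|T|$. If $g$ is oriented by time $|T|$, then $X(g)\le|T|-2|g|$. We then apply (i) with $\theta=2|T|-2|g|=2|e|+2|f|\ge|T|$.
\end{proof}

\begin{lemma}\label{lem:crowded}
Every crowded demand $e$ is oriented by time $2|e|+2\nu(e)$.
\end{lemma}

\begin{proof}
Let $e=xy$ have near triangle $\Delta_{xyz}$, with legs $f=xz$ and $g=zy$, where $|f|=\nu(e)$. The pair $e$ is not lonely, so it is not hard. Since $|g|\ge(1-\varepsilon)|e|$, we have $\nu(g)\le|f|\le2\varepsilon|g|$, so $g$ is not hard. If $f$ were hard, its apex would be closer to $x$ than $z$ is, by Lemma~\ref{lem:flat}(i). That apex could not be $y$, contradicting $|f|=\nu(e)$. Finally, $e$ and $g$ are free up to time $2(1+\varepsilon)|e|<\kappa(1-\varepsilon)|e|$. Thus, Lemma~\ref{lem:greedy}(ii) applies.
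\end{proof}

Call a demand $e$ \emph{served} if it is oriented by time $t\Delta(e)$ and $\lambda(e)\le t\Delta(e)$. By Lemma~\ref{lem:flat}, every leg $f$ of a hard pair $e$ satisfies
\begin{equation}\label{eq:window}
\kappa|f|<\Delta(e)<3t|f|,\qquad\text{and}\qquad t\Delta(f)<\kappa|f|\ \text{ if $f$ is itself hard.}
\end{equation}
Furthermore,
\begin{equation}\label{eq:deadline}
\text{the deadline of a group exceeds $3t|f|$ for every leg $f$ of its pairs.}
\end{equation}
For a single, this follows from $\kappa>3$. For twins whose common leg has length $c$, all three legs are shorter than $2c/\sqrt3$. The deadline exceeds $t\kappa c$, and $\kappa\sqrt3/2>3$.

\begin{lemma}\label{lem:legs}
Let $e$ be a hard pair whose hard legs, if it has any, are served. Then each leg $f$ of $e$ is oriented by time $3t|f|$.
\end{lemma}

\begin{proof}
For a hard leg, this follows from~\eqref{eq:window}. Suppose that a non-hard leg $f$ is still unoriented after time $\theta=3t|f|$. Then no move on $T(e)$ has been performed. By (R2) and~\eqref{eq:deadline}, $e$ is unoriented as well. At time $\theta>\Delta(e)$, the edge $f$ is free. The other leg is non-hard or already oriented, by~\eqref{eq:window}. So one of the two moves on $T(e)$ has no backward side and obeys (R1). This move is available, a contradiction.
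\end{proof}

\begin{lemma}\label{lem:settle}
Consider a group with deadline $\theta$. If all demands $f$ with $t\Delta(f)<\theta$ are served, then the group can be settled at time $\theta$, in constant time.
\end{lemma}

\begin{proof}
By~\eqref{eq:window} and~\eqref{eq:deadline}, all hard legs of the group are served. By Lemma~\ref{lem:legs}, all its legs are therefore oriented before time $\theta$. If a pair $e$ of the group is already oriented, then by (R2) its guide is an oriented cycle and $\lambda(e)=\Delta(e)$.

\case{Case 1:} The group is a single $e$.

Suppose that some leg $f$ has $\lambda(f)\le\kappa|f|$. Then $X(f)\le\sqrt3|f|<\tau\Delta(e)$. If $e$ is unoriented, we orient it in the cyclic direction of $T(e)$ in which the other leg is forward. The resulting closed walk has length at most $\Delta(e)+X(f)\le t\Delta(e)$.

Otherwise, by~\eqref{eq:window}, neither leg is hard, and neither leg $f$ was oriented by time $\kappa|f|$. At time $\Delta(e)$, both legs are restricted. So each of them is open or was oriented in its preferred direction. By~\eqref{eq:preferred}, one of the moves on $T(e)$ follows both preferred directions and has no backward side. Hence, $e$ was oriented by time $\Delta(e)$.

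\case{Case 2:} The group consists of twins $pq$ and $sq$ with apex $r$.

By Lemma~\ref{lem:twins}, $\Delta(ps)\le\kappa\min\{|pr|,|sr|\}<\min\{\Delta(pq),\Delta(sq)\}$. So the demand $ps$ is oriented before time $\theta$. The same lemma bounds the length of the $4$-cycle $rqps$:
\[
|rq|+|qp|+|ps|+|sr|=\Delta(pq)+|\Delta_{prs}|-2|pr|\le\Delta(pq)+\sqrt3|pr|\le t\Delta(pq).
\]
By the triangle inequality, also $|\Delta_{pqs}|\le t\Delta(pq)$. The same bounds hold with $p$ and $s$ exchanged. Up to reversing all directions, we may assume $r\to q$.
\begin{itemize}
\item If $p\to r$ and $s\to r$, we make both guides oriented cycles.
\item If $r\to p$ and $r\to s$, both twins are unoriented. We orient them so that, together with $ps$, they make $\Delta_{pqs}$ an oriented cycle.
\item Otherwise, say $r\to p$ and $s\to r$. We make $T(sq)$ an oriented cycle, so that $q\to s$. The pair $pq$ is unoriented. If $s\to p$, we set $p\to q$, which closes $\Delta_{pqs}$. If $p\to s$, we set $q\to p$, which closes the cycle $r\to q\to p\to s\to r$.
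\end{itemize}
No earlier orientation is changed, and each newly oriented pair is labelled with the length of its cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
We prove that every group is settled at its deadline and that every non-hard demand is served. The proof is by induction over the deadlines and the times $t\Delta(e)$ of the non-hard demands $e$. At equal times, groups come first. A settled pair is served, so Lemma~\ref{lem:settle} gives the induction step for a group.

Let $e$ be a non-hard demand, and write $\Delta=\Delta(e)$. By induction, all demands $f$ with $\Delta(f)<\Delta$ are served, and so are all hard pairs $f$ with $\Delta(f)\le\Delta$. It suffices to show that $e$ is oriented by time $t\Delta$. If $e$ is crowded, this follows from Lemma~\ref{lem:crowded}, since $2(1+\varepsilon)|e|<t\Delta$. So let $e$ be lonely, with guide $T$. In each of the following cases, we assume that the earlier ones do not apply.

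\case{Case 1:} $e$ is a leg of a hard pair $e'$, and $\Delta\ge3|e|$.

By~\eqref{eq:window}, a hard leg $f$ of $e'$ has $t\Delta(f)<\Delta(e')<3t|e|\le t\Delta$, so it is served. By Lemma~\ref{lem:legs}, $e$ is oriented by time $3t|e|\le t\Delta$.

From now on, we may use that
\begin{equation}\label{eq:guarded}
\text{if $e$ is guarded, then }\Delta<3|e|.
\end{equation}

\case{Case 2:} $T$ is loose for $e$.

In this case, $\varepsilon>0$. Let $g$ be the longer leg and $f$ the other one. Both $\nu(f)$ and $\nu(g)$ are at most $\varepsilon|T|/4\le\varepsilon|g|$. So $g$ is a crowded demand. By Lemma~\ref{lem:crowded}, it is oriented by time $\theta=(1+\varepsilon/2)|T|$, with $X(g)\le\varepsilon|T|/2$. We have $\theta\le(1+\varepsilon)^2\Delta<t\Delta$. By~\eqref{eq:guarded} and $3(1+\varepsilon)^2<\kappa$, the edge $e$ is free at time $\theta$.

If $f$ is hard, then $2\varepsilon|f|<\nu(f)\le\varepsilon|T|/4$. Hence, $t\Delta(f)<\kappa|f|<\kappa|T|/8<\theta$, and $f$ is oriented by time $\theta$. Now Lemma~\ref{lem:greedy}(i) applies at time $\theta$.

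In the remaining cases, $T$ is a minimum triangle, so $|T|=\Delta$.

\case{Case 3:} A leg of $T$ is hard.

Write $e=px$ and $T=\Delta_{pqx}$, where $pq$ is hard with apex $r$. If $r=x$, then $e$ is a leg of $pq$ and $\Delta=\Delta(pq)>\kappa|e|$, which is Case 1. So $r\ne x$, and Lemma~\ref{lem:ptolemy} applies. In particular, $e$ is free at time $t\Delta$. We have $\Delta(qx)\le\Delta$ and $\Delta(pr)\le\Delta(pq)\le\Delta$. So $pq$ is served, and each of $qx$ and $pr$ is non-hard or oriented by time $t\Delta$.

In alternative (a) of Lemma~\ref{lem:ptolemy}, $X(pq)\le\tau\Delta$. We apply Lemma~\ref{lem:greedy}(i) to $T$ with $g=pq$, at time $t\Delta$. In alternative (b), the demand $rx$ is served, so $|\Delta_{prx}|+X(rx)\le t\Delta$. We apply Lemma~\ref{lem:greedy}(i) to $\Delta_{prx}\in L$ with $g=rx$, at time $t\Delta$.

\case{Case 4:} $T$ is flat over $e$.

Since $e$ is not hard, $\nu(e)\le2\varepsilon|e|\le\varepsilon\Delta$. By Lemma~\ref{lem:flat}(i), both legs are longer than $\tau\Delta/2>\varepsilon\Delta$. So the point attaining $\nu(e)$ is not the apex, and some leg $g$ has $\nu(g)\le\varepsilon\Delta$. By~\eqref{eq:basic}, $\Delta(g)\le2|g|+2\varepsilon\Delta<\Delta$. Thus, $g$ is served, and
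\[
X(g)\le2\tau|g|+2t\varepsilon\Delta\le(2\tau/\kappa+2t\varepsilon)\Delta<0.4\,\Delta<\tau\Delta .
\]
By Lemma~\ref{lem:flat}(ii), $e$ is free at time $t\Delta$. The other leg is not hard, so Lemma~\ref{lem:greedy}(i) applies at time $t\Delta$.

\case{Case 5:} No side of $T$ is hard, and the longer leg $g$ has length at least $\Delta/\kappa$.

Let $f$ be the other leg, and let $\theta=2|e|+2|f|=2\Delta-2|g|\le t\Delta$. At time $\Delta$, the edge $g$ is free, and so is $e$ by~\eqref{eq:guarded}. If $e$ is free at time $\theta$, we are done by Lemma~\ref{lem:greedy}(ii).

Otherwise, $e$ is guarded and $\theta>\kappa|e|$. Then $|f|>\frac{\sqrt3}2|e|>\frac{\sqrt3}6\Delta>\Delta/\kappa$, so $f$ is also free at time $\Delta$. Suppose that $e$ is not oriented by time $\Delta$. Applying Lemma~\ref{lem:greedy}(ii) to each leg shows that both legs are oriented by time $\Delta$. Both therefore have excess at most $\Delta-2\Delta/\kappa=\tau\Delta$. In each cyclic direction, exactly one leg is backward, since otherwise a move of cost $\Delta$ would have been available at time $\Delta$. So both moves on $T$ cost at most $t\Delta$. One of them obeys (R1) at time $t\Delta$, and $e$ is oriented by that time.

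\medskip
This completes the induction. The invariant on labels, together with Lemma~\ref{lem:crowded}, gives the claimed closed walks.

It remains to bound the running time. To form the groups, we sort the hard pairs into buckets by apex and leg, and couple unused pairs within each bucket. The trails, the demands and the incidences between edges and triangles of $L$ are also found in $\bigo(m\log m)$ time. A priority queue holds the deadlines and, for each move, the earliest time from the present on at which it is available under the current orientation. If that time exists, it is the first point of a closed ray that avoids at most three open intervals, so it takes constant time to compute. It changes only when a side of the triangle is oriented, which happens at most three times per triangle. Hence, Algorithm~\ref{alg:greedy} performs $\bigo(m)$ queue operations.
\end{proof}

\section{Doubling Spaces}

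For metric spaces of constant doubling dimension, dilation $3/2$ cannot be improved, because of the four-point example in~\cite{BKRS24}. To attain it, no special treatment of flat triangles is needed.

\begin{theorem}\label{thm:doubling}
For $n\ge3$ points in a metric space of constant doubling dimension, an oriented $3/2$-spanner with $\bigo(n)$ edges can be computed in $\bigo(n\log n)$ expected time.
\end{theorem}

\begin{proof}
Let $\varepsilon=1/20$. For a picked pair $e=xy$, let $\tilde\nu(e)$ be the smallest distance from $x$ or $y$ to one of its partners outside $\{x,y\}$. It can be read off from the two nearest partners of $x$ and of $y$. By Lemma~\ref{lem:partner}, applied to the point attaining $\nu(e)$, we have $\nu(e)\le\tilde\nu(e)\le(1+\eta)\nu(e)$.

For each picked pair $e$, we put into $L$ the triangle formed by $e$ and the partner attaining $\tilde\nu(e)$. If $\tilde\nu(e)>|e|/10$, then $e$ is lonely, and we also add all its candidates. By Lemma~\ref{lem:candidates}, $|L|=\bigo(n)$. We run Algorithm~\ref{alg:greedy} with no edge declared hard or guarded, which takes $\bigo(n\log n)$ time. Lemma~\ref{lem:greedy} uses only the triangle inequality, so it remains valid. By part (ii), every picked pair $e$ is oriented by time $2|e|+2\tilde\nu(e)$. If $\nu(e)\le\eta|e|$, this is at most $2.1|e|$. If $\tilde\nu(e)\le|e|/10$, it is at most $\frac32\Delta(e)$.

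Now let $\tilde\nu(e)>|e|/10$ and $\Delta=\Delta(e)$, and take $b$ and $z$ from Lemma~\ref{lem:candidates}.

\case{Case 1:} $b=z$.
Then $L$ contains a minimum triangle of $e$. Its longer leg $g$ has length at least $\Delta/4$. By Lemma~\ref{lem:greedy}(ii), $e$ is oriented by time $2\Delta-2|g|\le\frac32\Delta$.

\case{Case 2:} $b\ne z$.
Then the picked pair $g=xb$ has $\nu(g)\le\eta\Delta/2$, so $\tilde\nu(g)\le\eta\Delta$. Thus, $g$ is oriented by time $2|g|+2\eta\Delta\le(1+3\eta)\Delta$, with $X(g)\le2\eta\Delta$. By Lemma~\ref{lem:greedy}(i), applied to $\Delta_{xyb}$, the pair $e$ is oriented by time $(1+3\eta)\Delta<\frac32\Delta$.

\medskip
The theorem now follows from Lemma~\ref{lem:extend} with $t'=3/2$.
\end{proof}

\section{Conclusion and Outlook}

The smallest oriented dilation that can be guaranteed for Euclidean point sets is exactly $2\sqrt3-2$, in every dimension $d\ge2$. In constant dimension, a linear number of edges suffices to attain it, and such a spanner can be computed in $\bigo(n\log n)$ time. In doubling spaces, the same holds for the value $3/2$, in expected time.

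We have not tried to minimise the number of edges per point, and our spanners need not have bounded degree or small total length. Can the optimal dilation be attained under these additional requirements? It would also be interesting to know how the optimal dilation in the $\ell_p$-plane depends on $p$, since the two geometric lemmas behind our bound are specific to the Euclidean norm.

\end{document}
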